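\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Uniformly fully inert subgroups in non-Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group and let $H$ be a subgroup of $G$ such that the index $[\phi H:\phi H\cap H]$ is bounded as $\phi$ ranges over all endomorphisms of $G$. Dardano, Dikranjan and Rinauro conjectured that $H$ is commensurable with a fully invariant subgroup of $G$, and Chekhlov and Danchev proved this for Abelian groups. We show that the conjecture is false. It fails in every variety containing a finite non-Abelian group, so a locally soluble or locally finite variety satisfies it precisely when it is Abelian. It also fails for torsion-free nilpotent groups, for finitely generated soluble groups and for finitely presented groups. On the other hand, we prove it for finitely generated groups with the maximal condition on normal subgroups. Finally, we extend the Abelian case to modules over an arbitrary ring, with quadratic bounds for the indices.
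\end{abstract}

\subjclass[2020]{20E07, 20E10, 20F16, 20F18, 20K27}
\keywords{Inert subgroup, commensurability, fully invariant subgroup, endomorphism, variety of groups, Schlichting's theorem}

\maketitle

\section{Introduction}

Two subgroups of a group are \emph{commensurable} if their intersection has finite index in both. Schlichting proved in \cite{Sch} that a subgroup which is commensurable with all its conjugates, with a uniform bound on the indices, is commensurable with a normal subgroup. Later, Bergman and Lenstra \cite{BL} obtained this result for an arbitrary group of automorphisms in place of the inner ones. In particular, a subgroup that every automorphism moves by a bounded amount is commensurable with a characteristic subgroup.

\medskip
The corresponding notions for endomorphisms arose in connection with algebraic entropy (see \cite{DGSV1,DGSV2}). Let $G$ be a group. A subgroup $H$ of $G$ is \emph{fully inert} if $[\phi H:\phi H\cap H]$ is finite for every endomorphism $\phi$ of $G$. It is \emph{uniformly fully inert}, with \emph{bound} $n$, if
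$$[\phi H:\phi H\cap H]\leq n\ \ \text{ for all }\phi\in\End(G)\,.$$
The subgroups with bound $1$ are the fully invariant ones, and every subgroup commensurable with one of them is uniformly fully inert (see Lemma \ref{comm}).

\medskip
This paper is about the converse, which is the analogue for endomorphisms of the theorem of Schlichting and Bergman--Lenstra. It was conjectured by Dardano, Dikranjan and Rinauro in \cite{DDR} (see also \cite{DDS}).

\begin{conjecture}\label{conj}
Every uniformly fully inert subgroup of a group $G$ is commensurable with a fully invariant subgroup of $G$.
\end{conjecture}

The work on Conjecture \ref{conj} has concentrated on Abelian groups. Dardano, Dikranjan and Salce confirmed it in \cite{DDS} for several classes of them, and Chekhlov and Danchev proved it in \cite{CD} for all Abelian groups. To our knowledge, the general statement has remained open.

\medskip
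Our main result shows that the conjecture is false, and that it fails as soon as a single finite non-Abelian group is available.

\begin{theorem}\label{main}
Let $\mathfrak V$ be a variety of groups containing a finite non-Abelian group. Then there is a countable locally finite group $G\in\mathfrak V$ with an elementary Abelian normal subgroup which is uniformly fully inert, but is not commensurable with any fully invariant subgroup of $G$.
\end{theorem}

For instance, there are counterexamples with an Abelian subgroup of index $2$, and nilpotent counterexamples of class $2$ and of any odd prime exponent. Together with the Abelian case, Theorem \ref{main} gives a complete answer for two large families of varieties:

\begin{corollary}\label{varieties}
Let $\mathfrak V$ be a locally soluble or locally finite variety of groups. Then Conjecture \ref{conj} holds for all groups in $\mathfrak V$ if and only if all groups in $\mathfrak V$ are Abelian.
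\end{corollary}

The groups in Theorem \ref{main} are torsion and are not finitely generated. Neither of these features is essential:

\begin{theorem}\label{further}
Conjecture \ref{conj} fails in each of the following classes:
\begin{enumerate}[\rm (1)]
\item torsion-free nilpotent groups of class $2$;
\item finitely generated soluble groups of derived length at most $4$;
\item finitely presented groups.
\end{enumerate}
\end{theorem}

These results are proved in Section \ref{counter}. All the counterexamples are direct products $X\times Y$, and they come from one elementary criterion (see Proposition \ref{criterion}). In its simplest form, we take an infinite fully invariant subgroup $H$ of $X$ whose images under the homomorphisms $X\to Y$ have bounded order, although each non-trivial element of $H$ has infinitely many images. For the last two items of Theorem \ref{further} the group $X$ is a version of Abels' group \cite{Abels,CT}, and for the last one $Y$ is obtained with Higman's rope trick \cite{Higman}.

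\medskip
In Section \ref{positive} we give positive results. We see in Proposition \ref{fg} that Conjecture \ref{conj} holds for finitely generated subgroups, and for all subgroups of a finitely generated metabelian group. Moreover, in the Abelian case the possibility of adding endomorphisms leads to a quantitative statement, which contains the theorem of Chekhlov and Danchev:

\begin{theorem}\label{modules}
Let $R$ be a ring, $M$ a left $R$-module and $H$ an additive subgroup of $M$ such that $[rH:rH\cap H]\leq n$ for all $r\in R$. Then there is a submodule $K$ of $M$ such that
$$[H:H\cap K]\leq n^2\ \ \text{ and }\ \ [K:K\cap H]\leq n^2\,.$$
\end{theorem}

\subsection*{Conventions and notation}

All rings are associative and have an identity, and all modules are unital.

\noindent
The set of natural numbers is $\N=\{0,1,2,\dots\}$, and $C_p$ is the cyclic group of order $p$.

\noindent
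For a group $G$, we write $G'$ for its derived subgroup, $\gamma_3(G)=[G',G]$ for the third term of its lower central series, and $G^p$ for the subgroup generated by the $p$-th powers. The symbols $G^{\N}$ and $G^{(\N)}$ stand respectively for the Cartesian product and the restricted direct product of countably many copies of $G$.

\noindent
The set of all homomorphisms from a group $X$ to a group $Y$ is $\Hom(X,Y)$, and $\End(X)=\Hom(X,X)$.

\section{Background and preliminary results}

\subsection{Indices and commensurability}

For subgroups $A$, $B$ of a group $G$, let
$$d(A,B):=[A:A\cap B]\,.$$
This is the number of left cosets of $B$ that meet $A$.

\begin{lemma}\label{indices}
Let $G$ be a group, $A$, $B$, $C$ subgroups of $G$ and $\phi\in\End(G)$. Then:
\begin{enumerate}[\rm (1)]
\item $d(A,C)\leq d(A,B)\,d(B,C)$;
\item $d(\phi A,\phi B)\leq d(A,B)$;
\item $d(\phi A,B)=d(A,\phi^{-1}B)$.
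\end{enumerate}
\end{lemma}
\begin{proof}
The subgroup $A$ is covered by $d(A,B)$ left cosets of $B$. Each of these is covered by $d(B,C)$ left cosets of $C$, which gives (1), and their images under $\phi$ cover $\phi A$, which gives (2). For (3), notice that two elements of $A$ lie in the same left coset of $\phi^{-1}B$ if and only if their images lie in the same left coset of $B$.
\end{proof}

\begin{lemma}\label{comm}
Let $G$ be a group and $H$, $K$ commensurable subgroups of $G$. If $H$ is uniformly fully inert, then so is $K$.
\end{lemma}
\begin{proof}
By Lemma \ref{indices}(1,2), we have $d(\phi K,K)\leq d(K,H)\,d(\phi H,H)\,d(H,K)$ for all $\phi\in\End(G)$.
\end{proof}

We use the theorem of Schlichting and Bergman--Lenstra in the following form.

\begin{theorem}\label{SBL}\emph{\cite{Sch,BL}}
Let $G$ be a group and $H$ a subgroup of $G$. If the indices $d(g^{-1}Hg,H)$, with $g\in G$, have a finite upper bound, then $H$ is commensurable with a normal subgroup of $G$.
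\end{theorem}

\subsection{Varieties and verbal subgroups}

For a set of words $V$ and a group $G$, the \emph{verbal subgroup} $V(G)$ is generated by the values in $G$ of the words in $V$. It is fully invariant, and $V(X\times Y)=V(X)\times V(Y)$ for all groups $X$ and $Y$. We allow $V=\{1\}$, in which case $V(G)$ is trivial.

The next lemma divides the proof of Theorem \ref{main} into two cases.

\begin{lemma}\label{minimal}
Let $\mathfrak V$ be a variety containing a finite non-Abelian group. Then, for some prime $p$, it contains a finite group $F$ of one of the following types:
\begin{enumerate}[\rm (1)]
\item $F$ is a $p$-group and $|F'|=p$;
\item $F=Q\rtimes\langle x\rangle$, where $Q$ is an Abelian group of order prime to $p$, and $x$ is an element of order $p$ acting non-trivially on $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be a non-Abelian group of least order in $\mathfrak V$. All its proper subgroups and proper quotients are Abelian. If $F$ is nilpotent, it is a $p$-group; its quotient by a central subgroup of order $p$ is Abelian, so $|F'|=p$.

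Assume that $F$ is not nilpotent. By the theorem of Miller and Moreno \cite{MM} on minimal non-Abelian groups, $F=Q\rtimes\langle x\rangle$, where $Q$ is an Abelian $q$-group and $x$ is a $p$-element, for distinct primes $p$ and $q$. The proper subgroup $Q\langle x^p\rangle$ is Abelian, so $x^p$ is central. Since $F/\langle x^p\rangle$ is still non-Abelian, $x^p=1$.
\end{proof}

In the first case we need to control the commuting pairs in a relatively free group.

\begin{lemma}\label{wedge}
Let $\mathfrak W$ be a variety of nilpotent groups of class at most $2$ containing a finite $p$-group $F$ with $|F'|=p$. Let $Y$ be the free group of $\mathfrak W$ on $\{y_i:i\in I\}$, where $I\subseteq\N$. Then:
\begin{enumerate}[\rm (1)]
\item the commutators $[y_i,y_j]$, with $i<j$, form a basis of the $\F_p$-space $Y'/(Y')^p$;
\item if $A$ and $B$ are subgroups of $Y$ with $[A,B]=1$, then $A'\leq (Y')^p$ or $B'\leq (Y')^p$.
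\end{enumerate}
\end{lemma}
\begin{proof}
(1) These commutators generate $Y'$, since $Y$ has class at most $2$. Choose $a,b\in F$ with $[a,b]\neq1$. For $i<j$, consider the homomorphism $Y\to F$ which sends $y_i$ to $a$, $y_j$ to $b$ and the remaining generators to $1$. It is trivial on $(Y')^p$ and on all the listed commutators except $[y_i,y_j]$, whose image has order $p$. This proves linear independence.

\smallskip\noindent
(2) Let $\bar Y=Y/Y'Y^p$. As $C_p\in\mathfrak W$, the images $\bar y_i$ form a basis of $\bar Y$. By (1), the assignment $\bar u\wedge\bar v\mapsto[u,v](Y')^p$ defines an isomorphism $\bigwedge^2\bar Y\to Y'/(Y')^p$.

Suppose that $A'\not\leq(Y')^p$. Then there are $u,v\in A$ such that $\bar u$ and $\bar v$ are linearly independent. Every $w\in B$ satisfies $\bar w\wedge\bar u=\bar w\wedge\bar v=0$, so $\bar w\in\F_p\bar u\cap\F_p\bar v=0$. Hence $B'\leq(Y')^p$.
\end{proof}

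\subsection{Embeddings in finitely presented groups}

Higman proved in \cite{Higman} that a finitely generated recursively presented group embeds in a finitely presented group. The larger group can be chosen with the same set of orders of torsion elements (see \cite{Chiodo}); in particular, it can be chosen torsion-free when the given group is torsion-free.

We need to control the finite subgroups, and not only the orders of elements. This is achieved by the last step of Higman's argument, known as the rope trick, which we recall.

\begin{lemma}\label{rope}
Let $P$ be a finitely generated recursively presented group. Then $P$ embeds in a finitely presented group $P^*$ in such a way that every finite subgroup of $P^*$ is conjugate to a subgroup of $P$.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_m$ generate $P$, and let $S$ be the set of all words $r$ such that $r(u_1,\dots,u_m)=1$. This set is recursively enumerable. The group
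$$D=\langle x_1,\dots,x_m,x_1',\dots,x_m'\mid r(x_1,\dots,x_m)=r(x_1',\dots,x_m'),\ r\in S\rangle$$
is an amalgamated product of two free groups, so it is torsion-free. Therefore, $D$ is a subgroup of a torsion-free finitely presented group $L$.

Let $\pi:D\to P$ be the homomorphism given by $\pi x_i=u_i$ and $\pi x_i'=1$. Define $P^*$ as the HNN extension of $L\times P$ whose stable letter $s$ conjugates $(g,1)$ to $(g,\pi g)$, for all $g\in D$. A presentation of $P^*$ consists of the finitely many relations of $L$, the finitely many relations saying that the $u_i$ commute with the generators of $L$, the relations
$$s^{-1}x_is=x_iu_i\ \ \text{ and }\ \ s^{-1}x_i's=x_i'\ \ \text{ for } i=1,\dots,m\,,$$
and the relations $r(u)=1$, with $r\in S$. The last ones follow from the others. Indeed, $r(x)=r(x')$ holds in $L$, and conjugation by $s$ gives $r(x)r(u)=r(x')$. So $P^*$ is finitely presented.

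A finite subgroup of an HNN extension is conjugate to a subgroup of the base group. As $L$ is torsion-free, the finite subgroups of $L\times P$ are contained in $P$.
\end{proof}

\section{The counterexamples}\label{counter}

\subsection{A criterion for direct products}

The following proposition is used with $V=\{1\}$ everywhere except in \S\ref{nilp}, where the verbal subgroup allows us to treat torsion-free groups as well.

\begin{proposition}\label{criterion}
Let $X$ and $Y$ be groups, $V$ a set of words, and $H$ a fully invariant subgroup of $X$ containing $V(X)$ as a subgroup of infinite index. Let $\pi:Y\to Y/V(Y)$ be the canonical projection, and assume that:
\begin{enumerate}[\rm (a)]
\item there is an integer $n$ such that $|\pi\psi H|\leq n$ for all $\psi\in\Hom(X,Y)$;
\item for every $h\in H\setminus V(X)$, the set $\{\pi\psi h:\psi\in\Hom(X,Y)\}$ is infinite.
\end{enumerate}
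Then $\widetilde H=H\times V(Y)$ is a uniformly fully inert normal subgroup of $G=X\times Y$, with bound $n$, and it is not commensurable with any fully invariant subgroup of $G$.
\end{proposition}
\begin{proof}
Identify $X$ and $Y$ with the factors of $G$. Clearly $\widetilde H=H\,V(G)$ is normal in $G$, and $G/\widetilde H=X/H\times Y/V(Y)$.

Let $\phi\in\End(G)$, and write its restriction to $X$ as $x\mapsto(\alpha x,\psi x)$, with $\alpha\in\End(X)$ and $\psi\in\Hom(X,Y)$. Since $\phi V(G)\leq V(G)\leq\widetilde H$, the subgroups $\phi\widetilde H$ and $\phi H$ have the same image in $G/\widetilde H$. Since $\alpha H\leq H$, this image is $\{1\}\times\pi\psi H$. Thus, by (a),
$$d(\phi\widetilde H,\widetilde H)=|\pi\psi H|\leq n\,.$$

Now let $K$ be a fully invariant subgroup of $G$ such that $d(\widetilde H,K)$ is finite. Then $K\cap H$ has finite index in $H$, so it contains an element $h\notin V(X)$. Each $\psi\in\Hom(X,Y)$ gives the endomorphism $(x,y)\mapsto(1,\psi x)$ of $G$, and hence $(1,\psi h)\in K$. By (b), these elements lie in infinitely many cosets of $\widetilde H$. Therefore, $d(K,\widetilde H)$ is infinite.
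\end{proof}

\subsection{Groups with an Abelian subgroup of prime index}

We start with the second case of Lemma \ref{minimal}, which gives the simplest counterexamples.

\begin{proposition}\label{coprime}
Let $F=Q\rtimes\langle x\rangle$ be as in Lemma \ref{minimal}(2). Let
$$X=C_p^{(\N)}\ \ \text{ and }\ \ Y=Q^{(\N)}\rtimes\langle x\rangle\,,$$
where $x$ acts on each coordinate as it does in $F$. Then $X$ is uniformly fully inert in $X\times Y$, with bound $p$, and it is not commensurable with any fully invariant subgroup of $X\times Y$.
\end{proposition}
\begin{proof}
We apply Proposition \ref{criterion} with $V=\{1\}$ and $H=X$. A $p$-subgroup of $Y$ meets $Q^{(\N)}$ trivially, so it has order at most $p$. This gives (a).

Let $1\neq h\in X$. For every element $y\in Y$ of order $p$ there is a homomorphism $X\to\langle y\rangle$ sending $h$ to $y$. As $x$ acts non-trivially on $Q$, its centralizer in $Q^{(\N)}$ has infinite index, so $x$ has infinitely many conjugates. This gives (b).
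\end{proof}

\begin{remark}
When $F$ is the symmetric group of degree $3$, the group $X\times Y$ is the extension of $C_2^{(\N)}\times C_3^{(\N)}$ by the inversion automorphism. So Conjecture \ref{conj} is not preserved by extensions of index $2$.
\end{remark}

\subsection{Nilpotent groups}\label{nilp}

An infinite nilpotent $p$-group has finite subgroups of unbounded order, so here condition (a) needs a different argument. It comes from Lemma \ref{wedge}(2), applied to the images of the factors of a direct product.

\begin{proposition}\label{classtwo}
Let $\mathfrak W$ be a variety of nilpotent groups of class at most $2$ containing a finite $p$-group whose derived subgroup has order $p$. Let $E$ and $Y$ be the free groups of $\mathfrak W$ on $\{e_0,e_1\}$ and on $\{y_i:i\in\N\}$ respectively, and let $X=E^{(\N)}$. Then $X'\times(Y')^p$ is a uniformly fully inert central subgroup of $X\times Y$, with bound $p$, and it is not commensurable with any fully invariant subgroup of $X\times Y$.
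\end{proposition}
\begin{proof}
We apply Proposition \ref{criterion} with $V=\{[x_1,x_2]^p\}$ and $H=X'$. Notice that $V(A)=(A')^p$ for every $A\in\mathfrak W$. By Lemma \ref{wedge}(1), the group $E'/V(E)$ has order $p$ and is generated by the image of $[e_0,e_1]$. Hence $H/V(X)\cong C_p^{(\N)}$ is infinite.

Let $\psi\in\Hom(X,Y)$ and let $E_i$, with $i\in\N$, be the factors of $X$. The subgroups $\psi E_i$ commute pairwise. By Lemma \ref{wedge}(2), there is at most one $i$ such that $\psi(E_i')\not\leq V(Y)$. Since $H$ is generated by the subgroups $E_i'$, the image of $\psi H$ in $Y/V(Y)$ is a quotient of $E'/V(E)$. So (a) holds with $n=p$.

Let now $h\in H\setminus V(X)$. Some coordinate of $h$, say the $i$-th, is congruent to $[e_0,e_1]^k$ modulo $V(E)$, where $p$ does not divide $k$. For $j\geq1$, let $\psi_j:X\to Y$ be the $i$-th projection followed by the homomorphism given by $e_0\mapsto y_0$ and $e_1\mapsto y_j$. Then
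$$\psi_jh\equiv[y_0,y_j]^k\pmod{V(Y)}\,.$$
These elements are pairwise distinct modulo $V(Y)$ by Lemma \ref{wedge}(1), and so (b) holds.
\end{proof}

We can now prove the results on varieties stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Let $F\in\mathfrak V$ be given by Lemma \ref{minimal}, and let $\mathfrak W\subseteq\mathfrak V$ be the variety generated by $F$. It is locally finite, being generated by a finite group.

If $F$ is of type (2), use Proposition \ref{coprime}. Both $X$ and $Y$ embed in $F^{\N}$, so the countable group $X\times Y$ belongs to $\mathfrak W$, and its normal subgroup $X$ is elementary Abelian.

If $F$ is of type (1), then $F'$ is central of order $p$. So the groups in $\mathfrak W$ have class at most $2$ and satisfy the law $[x_1,x_2]^p=1$. Proposition \ref{classtwo} gives a countable group $X\times Y\in\mathfrak W$, and in this case the subgroup $X'\times(Y')^p=X'$ is central and elementary Abelian.
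\end{proof}

\begin{proof}[Proof of Corollary \ref{varieties}]
For Abelian groups the conjecture holds by \cite{CD}, or by Theorem \ref{modules}. Assume that $\mathfrak V$ contains a non-Abelian group, and hence a non-Abelian $2$-generated group $A$. By Theorem \ref{main}, it suffices to find a finite non-Abelian quotient of $A$. There is nothing to prove if $A$ is finite. If $A$ is soluble, then $A/A''$ is not Abelian, and it is residually finite by Hall's theorem on finitely generated metabelian groups \cite{Hall59}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{further}(1)]
Apply Proposition \ref{classtwo} to the variety of all nilpotent groups of class at most $2$, with any prime $p$. The free groups of this variety are torsion-free, and so is $X\times Y$.
\end{proof}

\subsection{Finitely generated groups}

Throughout this subsection, let $R=\F_2[t,t^{-1},(1+t)^{-1}]$. Its group of units $R^\times$ is free Abelian on $t$ and $1+t$. Let $X$ be Abels' group over $R$, that is,
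$$X=\left\{\begin{pmatrix}1&*&*&*\\0&u&*&*\\0&0&v&*\\0&0&0&1\end{pmatrix}\in \mathrm{GL}_4(R):u,v\in R^\times\right\}.$$
This construction was introduced in \cite{Abels} over the ring $\Z[1/p]$. For our ring $R$, the group $X$ is finitely presented (see \cite{CT}, where its Dehn function is shown to be quadratic).

Let $N$ be the subgroup of unitriangular matrices. It is a locally finite metabelian group of exponent $4$, and $X/N\cong\Z^4$. Hence $X$ has derived length at most $3$, and $N$ is the set of torsion elements of $X$. For $r\in R$, let $z(r)$ be the matrix that differs from the identity only by the entry $r$ in position $(1,4)$, and let
$$H=\gamma_3(N)=\{z(r):r\in R\}\,.$$
Then $H$ is an infinite central subgroup of $X$, and it is fully invariant because $N$ is.

We view $R$ as a subring of $\F_2(\!(t)\!)$, and we write $\lambda(r)\in\F_2$ for the constant term of $r\in R$. Let
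$$H_0=\{z(r):\lambda(r)=0\}\ \ \text{ and }\ \ P=X/H_0\,,$$
and let $c\in P$ be the generator of the subgroup $H/H_0$ of order $2$.

\begin{lemma}\label{abels}
In the above notation:
\begin{enumerate}[\rm (1)]
\item $|\gamma_3(T)|\leq2$ for every finite subgroup $T$ of $P$;
\item for every $1\neq h\in H$ there is a homomorphism $X\to P$ sending $h$ to $c$;
\item $P$ is finitely generated and recursively presented.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $X/N$ is torsion-free, $T\leq N/H_0$. Hence $\gamma_3(T)\leq H/H_0$.

\smallskip\noindent
(2) Conjugation by the diagonal matrix $\mathrm{diag}(t,1,1,1)$ gives an automorphism $\theta$ of $X$ such that $\theta z(r)=z(tr)$ for all $r\in R$. If $h=z(r)$ with $r\neq0$, then $\lambda(t^jr)=1$ for some $j\in\Z$. It suffices to compose $\theta^j$ with the projection $X\to P$.

\smallskip\noindent
(3) The ring operations of $R$ and the map $\lambda$ are computable. So one can decide whether a word in a finite set of generators of $X$ represents an element of $H_0$.
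\end{proof}

\begin{proposition}\label{target}
Let $Y$ be a group containing $P$. Assume that $c$ has infinitely many conjugates in $Y$, and that every finite subgroup of $Y$ is isomorphic to a subgroup of $P$. Then $H$ is uniformly fully inert in $X\times Y$, with bound $2$, and it is not commensurable with any fully invariant subgroup of $X\times Y$.
\end{proposition}
\begin{proof}
We apply Proposition \ref{criterion} with $V=\{1\}$. Let $\psi\in\Hom(X,Y)$. Since $\psi N$ is locally finite, $\psi H=\gamma_3(\psi N)$ is the directed union of the subgroups $\gamma_3(T)$, where $T$ ranges over the finite subgroups of $\psi N$. Each of them has order at most $2$ by Lemma \ref{abels}(1), so $|\psi H|\leq2$. This proves (a).

By Lemma \ref{abels}(2), every non-trivial element of $H$ can be sent to any given conjugate of $c$ by a homomorphism $X\to Y$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{further}(2,3)]
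For (2), let $Y=\Z\wr P$ be the restricted wreath product. It is finitely generated and has derived length at most $4$, so the same is true of $X\times Y$. The base group is torsion-free, and hence every finite subgroup of $Y$ embeds in $P$. The involution $c$ permutes the infinitely many coordinates of the base group without fixed points, so it has infinitely many conjugates. Thus Proposition \ref{target} applies.

For (3), let $P^*$ be the group given by Lemmas \ref{rope} and \ref{abels}(3), and let $Y$ be the free product of $P^*$ with an infinite cyclic group $\langle y\rangle$. Then $X\times Y$ is finitely presented. Every finite subgroup of $Y$ is conjugate to a subgroup of $P^*$, and hence to a subgroup of $P$. Moreover, the conjugates $y^{-k}cy^k$, with $k\in\Z$, are pairwise distinct. We conclude again by Proposition \ref{target}.
\end{proof}

\section{Cases in which the conjecture holds}\label{positive}

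\subsection{Finiteness conditions}

In the last subsection the group $X\times Y$ is finitely generated, but its central subgroup $H$ is not. The next proposition shows that some feature of this kind is unavoidable.

\begin{proposition}\label{fg}
Let $G$ be a group and $H$ a uniformly fully inert subgroup of $G$. Then $H$ is commensurable with a fully invariant subgroup of $G$ in each of the following cases:
\begin{enumerate}[\rm (1)]
\item $H$ is finitely generated;
\item $G$ is finitely generated and satisfies the maximal condition on normal subgroups.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (2), by Theorem \ref{SBL} and Lemma \ref{comm}, we may first replace $H$ by a commensurable normal subgroup of $G$.

Let $n$ be a bound for $H$, and let $H_\phi=H\cap\phi^{-1}H$ for $\phi\in\End(G)$. Then $[H:H_\phi]\leq n$ by Lemma \ref{indices}(3). The subgroup
$$\bigcap_{\phi\in\End(G)}H_\phi=\{g\in G:\phi g\in H\text{ for all }\phi\in\End(G)\}$$
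is fully invariant in $G$. So it is enough to prove that there are only finitely many distinct subgroups $H_\phi$.

\smallskip\noindent
(1) A finitely generated group has only finitely many subgroups of index at most $n$.

\smallskip\noindent
(2) Let $G_0$ be the intersection of the normal subgroups of $G$ of index at most $n!$. It has finite index, as $G$ is finitely generated. Each $H_\phi$ is normal in $G$, and the kernel of the action of $G$ on $H/H_\phi$ by conjugation has index at most $n!$. Therefore, $[H,G_0]\leq H_\phi$ for all $\phi\in\End(G)$.

By hypothesis, $H$ is the normal closure of a finite set. Since $G_0$ acts trivially on $H/[H,G_0]$, the image of each element of this set has finitely many $G$-conjugates. So $H/[H,G_0]$ is finitely generated, and we conclude as in (1).
\end{proof}

Hall proved in \cite{Hall54} that finitely generated Abelian-by-polycyclic groups satisfy the maximal condition on normal subgroups. So, in contrast with Theorem \ref{further}(2), we have the following

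\begin{corollary}
Conjecture \ref{conj} holds for all finitely generated Abelian-by-polycyclic groups, and in particular for all finitely generated metabelian groups.
\end{corollary}

\subsection{Abelian groups and modules}

Conditions (a) and (b) of Proposition \ref{criterion} are incompatible when homomorphisms can be added, as the next lemma shows. It is an analogue for Abelian groups of a theorem of Flanders on spaces of matrices of bounded rank \cite{Flanders}. As in his proof, we start from an element of maximal rank.

\begin{lemma}\label{flanders}
Let $A$ and $B$ be Abelian groups and $\mathcal F$ a subgroup of $\Hom(A,B)$ such that $|fA|\leq n$ for all $f\in\mathcal F$. Then there are subgroups $A_0\leq A$ and $B_0\leq B$ such that
$$[A:A_0]\leq n^2\,,\ \ \ |B_0|\leq n^2\ \ \text{ and }\ \ fA_0\leq B_0\ \text{ for all }f\in\mathcal F\,.$$
\end{lemma}
\begin{proof}
We may assume that $n=\max\{|fA|:f\in\mathcal F\}$, and we argue by induction on $n$. For $n=1$ take $A_0=A$ and $B_0=0$.

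Let $n>1$ and choose $f\in\mathcal F$ with $|fA|=n$. Set $A_1=\ker(f)$ and $B_1=fA$, so that $[A:A_1]=|B_1|=n$, and let $\pi:B\to B/B_1$ be the canonical projection. Given $g\in\mathcal F$, consider the subgroups $D\leq E$ of $B\times B$ defined by
$$D=\{(ga,(g+f)a):a\in A\}\ \ \text{ and }\ \ E=\{(b,b')\in gA\times(g+f)A:\pi b=\pi b'\}\,.$$
The homomorphism $(b,b')\mapsto b'-b$ maps $D$ onto $B_1$, with kernel isomorphic to $gA_1$. So $|D|=n\,|gA_1|$. On the other hand, $gA$ and $(g+f)A$ have the same image under $\pi$, and hence
$$|E|=\frac{|gA|\cdot|(g+f)A|}{|\pi gA|}\leq\frac{n^2}{|\pi gA|}\,.$$
Comparing the two orders, we obtain
\begin{equation}\label{sqrt}
|\pi gA_1|^2\leq|gA_1|\cdot|\pi gA|\leq n\,.
\end{equation}

The restrictions to $A_1$ of the maps $\pi g$, with $g\in\mathcal F$, form a subgroup of $\Hom(A_1,B/B_1)$. By \eqref{sqrt}, their images have order at most $\sqrt n<n$. The inductive hypothesis gives subgroups $A_0\leq A_1$ and $B_1\leq B_0\leq B$ such that $[A_1:A_0]\leq n$, $[B_0:B_1]\leq n$ and $gA_0\leq B_0$ for all $g\in\mathcal F$. These subgroups have the required properties.
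\end{proof}

\begin{proof}[Proof of Theorem \ref{modules}]
For $r\in R$, define $f_r:H\to M/H$ by $f_rh=rh+H$. These maps form a subgroup of $\Hom(H,M/H)$, and $|f_rH|=[rH:rH\cap H]\leq n$. Let $A_0\leq H$ and $B_0\leq M/H$ be given by Lemma \ref{flanders}, and let $K=\sum_{r\in R}rA_0$ be the submodule generated by $A_0$. Then $A_0\leq H\cap K$ and $(K+H)/H\leq B_0$. Therefore,
\[[H:H\cap K]\leq[H:A_0]\leq n^2\ \ \text{ and }\ \ [K:K\cap H]\leq|B_0|\leq n^2\,.\qedhere\]
\end{proof}

Viewing an Abelian group $G$ as a module over the ring $\End(G)$, we obtain the theorem of Chekhlov and Danchev \cite{CD} with bounds that do not depend on $G$:

\begin{corollary}
Let $G$ be an Abelian group and $H$ a uniformly fully inert subgroup of $G$ with bound $n$. Then there is a fully invariant subgroup $K$ of $G$ such that $H\cap K$ has index at most $n^2$ both in $H$ and in $K$.
\end{corollary}

\end{document}
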